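\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\lawequals}{\overset{\mathscr{L}}{=}}

\title{Links in determinantal hypertrees from a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vander Werf showed that a determinantal hypertree splits at a vertex into two pieces: a hypertree with faces deleted at random, and the cone over a lower-dimensional hypertree with faces added at random. We give a short, self-contained proof. The two pieces are encoded by the columns and the rows of a random square submatrix of a boundary matrix. Both laws follow from the observation that one determinant becomes homogeneous when its variables are shifted. The proof uses no result on determinantal processes, no relative homology and no enumeration formula.
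\end{abstract}

\section{Introduction}

In 1983 Kalai \cite{Kalai} extended Cayley's formula to every dimension. For $0\le k<n$, a \emph{$k$-complex} on $[n]=\{1,\dots,n\}$ is a simplicial complex consisting of all faces of dimension below $k$ together with some $k$-faces. We identify it with its set of $k$-faces, and set operations refer to these sets. A $k$-complex is a \emph{hypertree} if its reduced rational homology vanishes. With $\mathscr{T}_{n,k}$ denoting the set of hypertrees and $\tilde H$ denoting reduced integral homology, Kalai's theorem reads
\[
\sum_{T\in\mathscr{T}_{n,k}}|\tilde H_{k-1}(T)|^2=n^{\binom{n-2}{k}}.
\]
The probability measure $\nu_{n,k}$ proportional to these summands was studied by Lyons \cite{Lyons,Lyons2}. A sample $\cT_{n,k}$ from it is called a \emph{determinantal hypertree}.

A much simpler random $k$-complex on $[n]$ is the Linial--Meshulam complex $\cY_k(n,p)$ \cite{LM,MW}, whose $k$-faces are present independently with probability $p$. Let $\cY_{n,k}$ have the law $\mu_{n,k}$ of $\cY_k(n,1/(n+1))$. For a $(k-1)$-complex $L$ on $[n-1]$, put $\Cone(n,L)=\{\sigma\cup\{n\}:\sigma\in L\}$. Our purpose is to give a simple proof of the main theorem of Vander Werf \cite{VW}, which relates the two models.

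\begin{theorem}[Vander Werf]\label{main}
Let $1\le k<n-1$. The complexes $\cT_{n,k}$, $\cT_{n-1,k}$, $\cT_{n-1,k-1}$, $\cY_{n-1,k}$ and $\cY_{n-1,k-1}$ can be defined on one probability space so that
\begin{enumerate}
\item[(i)] $\cT_{n-1,k}$ is independent of $\cY_{n-1,k}$, and $\cT_{n-1,k-1}$ is independent of $\cY_{n-1,k-1}$;
\item[(ii)] $\cT_{n-1,k}$ and $\cT_{n-1,k-1}$ are conditionally independent given $\cT_{n,k}$;
\item[(iii)] $\cT_{n,k}=\Cone\big(n,\,\cT_{n-1,k-1}\cup\cY_{n-1,k-1}\big)\cup\big(\cT_{n-1,k}\setminus\cY_{n-1,k}\big)$.
\end{enumerate}
\end{theorem}

The idea of our proof is that the two smaller hypertrees are what one sees when the vertex $n$ has the least possible degree. The generating polynomial of the faces avoiding $n$ is a determinant, and this determinant is a translate of its own top-degree part. Taking the top-degree part conditions on least degree. Translating the variables deletes faces independently. Transposing the matrix gives the statement about the link.

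As in \cite{VW}, the links of larger simplices follow by iteration.

\begin{corollary}
For $0\le j\le k<n-1$, the link of $\{n-j+1,\dots,n\}$ in $\cT_{n,k}$ is distributed as the union of independent copies of $\cT_{n-j,k-j}$ and $\cY_{k-j}(n-j,j/n)$.
\end{corollary}

\begin{proof}
The case $j=0$ is trivial. To pass from $j<k$ to $j+1$, take the link of the vertex $n-j$ in this union. By Theorem \ref{main} we obtain $\cT_{n-j-1,k-j-1}$ together with two independent Linial--Meshulam complexes. A given face is missed by both of them with probability $(1-\frac{1}{n-j})(1-\frac jn)=1-\frac{j+1}{n}$.
\end{proof}

\subsection{Earlier proofs}

Linial and Peled \cite{LP}, following a suggestion of Kalai, built hypertrees from a base and a cone. The proof in \cite{VW} uses relative homology to identify the base and the link with a rooted forest in the sense of Bernardi and Klivans \cite{BK}. It then finds their laws from Lyons's formula for the inclusion probabilities of a determinantal measure \cite[Theorem 5.1]{Lyons} and M\'esz\'aros's formula for the kernel of $\nu_{n,k}$ \cite{Mes}.

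The shortest earlier argument we know is that of M\'esz\'aros \cite[Section 4]{Mes2}. He obtains the law of the link by inspecting a principal submatrix of the kernel, and the faces avoiding $n$ can be handled similarly. The inspection is brief, but it comes at the end of a longer chain. One shows that the torsion weights are squared minors, that squared minors give inclusion probabilities governed by a projection, that this projection has an explicit form, and that adding or deleting independent points changes a kernel in a known way.

We keep only the two facts about boundary matrices that underlie this chain. Both are due to Kalai \cite{Kalai}, and we derive each in a few lines from the formula for the boundary of a cone (Lemmas \ref{kalai} and \ref{split}(c)). Kernels and inclusion probabilities never appear, and the link requires no calculation of its own.

Some other ingredients are also known. Parts (a) and (b) of Lemma \ref{split} are in \cite{VW}. There (b) is deduced from the kernel, while here it is the determinant of a block triangular matrix. The expansion \eqref{CB} is the one used in \cite[Theorem 19]{BK}, and our final gluing step is that of \cite{VW}. For $k=1$, identity \eqref{shift} is the classical star--mesh transformation of electrical networks. What we have not found in earlier work is the use of homogeneity and conditioning on least degree to obtain both laws at once.

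\subsection{Outline}

Section 2 expresses the weight of a hypertree as a minor of a boundary matrix. Section 3 proves a lemma on random minors and deduces Theorem \ref{main}. The only outside tools are the Cauchy--Binet formula and the fact that a nonsingular integer matrix $M$ has a cokernel of order $|\det M|$.

\section{Homological trees}

We write $M_{A,B}$ for the submatrix of $M$ with rows $A$ and columns $B$, and $M_{\bullet,B}$ when all rows are kept. By convention, a non-square matrix has determinant $0$ and the $0\times0$ matrix has determinant $1$. For a $k$-complex $T$, let $h(T)=|\tilde H_{k-1}(T)|$ if $T$ is a hypertree and $h(T)=0$ otherwise. Thus $\nu_{n,k}$ is proportional to $h^2$.

Let $\partial_k^{[n]}$ be the matrix of the boundary map $\partial$ from oriented $k$-faces to oriented $(k-1)$-faces on $[n]$, where $\emptyset$ is the only $(-1)$-face. For a vertex $v$ and an oriented face $\sigma$, let $v*\sigma$ be $\sigma$ with $v$ prepended, or $0$ if $v\in\sigma$. Extending linearly, every chain $c$ satisfies
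\begin{equation}\label{cone}
\partial(v*c)=c-v*\partial c.
\end{equation}
Indeed, for a face avoiding $v$ this is the definition of $\partial$, and for a face containing $v$ both sides are zero. In particular, $z=\partial(v*z)$ for every cycle $z$.

\begin{lemma}\label{kalai}
The matrix $\partial_k^{[n]}$ has rank $\binom{n-1}{k}$. If $\widehat\partial$ is obtained from it by deleting the rows of the faces that contain a fixed vertex $v$, then $h(T)=|\det\widehat\partial_{\bullet,T}|$ for every $k$-complex $T$ on $[n]$.
\end{lemma}

\begin{proof}
Let $Z$ be the group of integral $(k-1)$-cycles on $[n]$. Since $z=\partial(v*z)$, each $z\in Z$ is a boundary and is determined by its coefficients on the $\binom{n-1}{k}$ faces avoiding $v$. These coefficients can be prescribed freely, because $\partial(v*\sigma)=\sigma-v*\partial\sigma$. They are therefore coordinates on $Z$, which gives the rank.

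In these coordinates $\widehat\partial_{\bullet,T}$ is the boundary map $\Z^T\to Z$, with kernel $\tilde H_k(T)$ and cokernel $\tilde H_{k-1}(T)$. The lower homology groups of $T$ are those of the full simplex, so they vanish. Hence $T$ is a hypertree exactly when $\widehat\partial_{\bullet,T}$ is square and nonsingular, and then the cokernel has order $|\det\widehat\partial_{\bullet,T}|$.
\end{proof}

Now fix $1\le k<n-1$. Each $k$-complex on $[n]$ is uniquely of the form $T=F\cup\Cone(n,L)$, where $F$ is a $k$-complex and $L$ is a $(k-1)$-complex on $[n-1]$. Write $\overline L=\binom{[n-1]}{k}\setminus L$.

\begin{lemma}\label{split}
Let $m=n-1$ and $D=\partial_k^{[m]}$, and let $r=\binom{m-1}{k}$ be the rank of $D$. For $T=F\cup\Cone(n,L)$ we have:
\begin{enumerate}
\item[(a)] $h(T)=|\det D_{\overline L,F}|$;
\item[(b)] $h(T)=h(F)\,h(L)$ whenever $|F|=r$.
\end{enumerate}
Moreover,
\begin{enumerate}
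\item[(c)] $DD^tD=mD$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the faces containing $n$ last and orient them as $n*\sigma$. This affects minors only by signs. By \eqref{cone},
\[
\partial_k^{[n]}=\begin{pmatrix}D&\Id\\0&-\partial_{k-1}^{[m]}\end{pmatrix}.
\]

(a) Apply Lemma \ref{kalai} with $v=n$. This deletes the lower block row, so $\widehat\partial_{\bullet,T}=(D_{\bullet,F}\ \ \Id_{\bullet,L})$. Expand along the columns indexed by $L$.

(b) Apply Lemma \ref{kalai} with $v=1$. Now $\widehat\partial_{\bullet,T}$ is block triangular. Up to sign, its diagonal blocks are the matrices that the same lemma attaches to $F$ and to $L$. The first block is $r\times r$. So either the second is square and the determinant factors, or it is not and both sides of (b) are zero.

(c) By the definition of the boundary map, $D^tc=\sum_{v\in[m]}v*c$. Hence $DD^tz=\sum_{v\in[m]}\partial(v*z)=mz$ for every cycle $z$, and the columns of $D$ are cycles.
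\end{proof}

\section{Determinantal measure}

To \emph{thin} a random set with probability $p$ means to delete each of its elements independently with probability $p$.

\begin{lemma}\label{thin}
Let $D$ be any real matrix of rank $r$ with $DD^tD=mD$, where $m>0$. Choose a pair $(A,F)$, consisting of a set of rows and a set of columns, with probability proportional to $(\det D_{A,F})^2$. Let $(A^*,F^*)$ have the law of $(A,F)$ conditioned on $|F|=r$. Then $F$ is distributed as $F^*$ thinned with probability $\frac1{m+1}$, and $A$ is distributed as $A^*$ thinned with probability $\frac1{m+1}$.
\end{lemma}

\begin{proof}
Attach a real variable $x_\tau$ to each column $\tau$, and let $X=\operatorname{diag}(x_\tau)$. The Cauchy--Binet formula for the product $(DX\ \ \Id)(D\ \ \Id)^t$ gives
\begin{equation}\label{CB}
f(x):=\det(\Id+DXD^t)=\sum_{A,F}(\det D_{A,F})^2\prod_{\tau\in F}x_\tau .
\end{equation}
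The matrix $\Id+DXD^t$ preserves the column space $W$ of $D$ and is the identity on $W^\perp=\ker D^t$. On $W$ we have $\Id=\frac1mDD^t$ by hypothesis, so there it acts as $D(X+\frac1m\Id)D^t$. Therefore, with $\one$ the all-ones vector,
\begin{equation}\label{shift}
f(x)=g\big(x+\tfrac1m\one\big),\qquad\text{where}\quad g(x):=\det\big(DXD^t|_W\big).
\end{equation}
The polynomial $g$ is homogeneous of degree $\dim W=r$, and translation does not change the top-degree part of a polynomial. So $g$ consists of the terms of \eqref{CB} with $|F|=r$. In other words, $f/f(\one)$ and $g/g(\one)$ are the generating polynomials of $F$ and $F^*$. By \eqref{shift} and homogeneity,
\[
\E\prod_{\tau\in F}x_\tau
=\frac{g(x+\frac1m\one)}{(1+\frac1m)^r\,g(\one)}
=\E\prod_{\tau\in F^*}\Big(\frac1{m+1}+\frac m{m+1}\,x_\tau\Big).
\]
The right side is the generating polynomial of the thinned set, and comparing coefficients proves the claim for $F$. Since $|A|=|F|$ almost surely and $D^t$ satisfies the same hypotheses as $D$, the claim for $A$ follows by transposition.
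\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\cT_{n,k}=F\cup\Cone(n,L)$, and take $m$, $D$ and $r$ as in Lemma \ref{split}. By parts (a) and (c) of that lemma, $(\overline L,F)$ is distributed as the pair $(A,F)$ of Lemma \ref{thin}, with $\frac1{m+1}=\frac1n$.

By part (b), given $|F|=r$ the probability of $(F,L)$ is proportional to $h(F)^2h(L)^2$. Every member of $\mathscr{T}_{m,k}$ has $r$ faces of dimension $k$ by Lemma \ref{kalai}, so this conditional law is $\nu_{m,k}\otimes\nu_{m,k-1}$. Lemma \ref{thin} now says that $F$ is distributed as $\cT_{m,k}$ thinned with probability $1/n$, and $\overline L$ as $\overline{\cT_{m,k-1}}$ thinned with probability $1/n$. Taking complements in the second statement, we get
\begin{equation}\label{laws}
F\lawequals\cT_{m,k}\setminus\cY_{m,k}
\qquad\text{and}\qquad
L\lawequals\cT_{m,k-1}\cup\cY_{m,k-1},
\end{equation}
where the two complexes on each right side are independent.

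It remains to glue. Given $\cT_{n,k}$, make two independent draws:
\begin{itemize}
\item draw $(\cT_{m,k},\cY_{m,k})$ from $\nu_{m,k}\otimes\mu_{m,k}$ conditioned on the difference being $F$;
\item draw $(\cT_{m,k-1},\cY_{m,k-1})$ from $\nu_{m,k-1}\otimes\mu_{m,k-1}$ conditioned on the union being $L$.
\end{itemize}
By \eqref{laws}, the conditioning events almost surely have positive probability, and averaging over $\cT_{n,k}$ returns the two product measures. This gives the required marginals and (i). Properties (ii) and (iii) hold by construction.
\end{proof}

The normalizing constant of $\nu_{n,k}$ was never needed, and it can be read from the proof. By Lemma \ref{split}(a) and \eqref{CB} it equals $\det(\Id+DD^t)$. By Lemma \ref{split}(c) this is $(1+m)^r=n^{\binom{n-2}{k}}$, which is Kalai's formula.

\end{document}
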